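\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\diam}{\mathrm{diam}}
\newcommand{\h}{h_{\mathrm{top}}}
\newcommand{\hFH}{h_{\mathrm{FH}}}
\newcommand{\Pvar}{P^{\mathbf{c}}_{\mathrm{var}}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\W}{\mathscr{W}}
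\newcommand{\E}{\mathcal{E}}
\newcommand{\Zp}{\mathbb{Z}_{\geq 0}}

\begin{document}

\title[Weighted entropy and pressure for all exponents]{Weighted topological entropy and pressure: the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsukamoto (2023) defined the $w$-weighted topological entropy and pressure of a factor map by a two-step covering procedure, and proved a variational principle for $0\leq w\leq 1$.
We find the exact range of this principle.
It holds for every $w\geq 0$, whereas for every $w<0$ the weighted entropy is not determined by the invariant measures.
The positive result is proved for towers of factor maps of amenable group actions, with an arbitrary nonnegative weight on the conditional entropy of each step.
No finiteness or semicontinuity of entropy is assumed.
We also answer a question of Tsukamoto by proving, without measure theory, that his weighted entropy agrees with that of Feng--Huang.
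\end{abstract}

\maketitle

\section{Introduction} \label{section: introduction}

\subsection{Weighted topological entropy and pressure}

This paper determines the exponents for which the variational principle of Tsukamoto \cite{Tsukamoto} is true.
We review that principle here and state our results in the next subsection.
Throughout the introduction we take the potential to be zero. Pressure is treated from \S \ref{section: pressure} on.

By a \textbf{dynamical system} $(X,T)$ we mean a continuous self-map $T$ of a compact metrizable space $X$.
A \textbf{factor map} $\pi:(X,T)\to (Y,S)$ is a continuous surjection that intertwines $T$ and $S$.
Let $\M^T(X)$ be the space of invariant Borel probability measures on $X$.
A measure $\mu\in\M^T(X)$ has a Kolmogorov--Sinai entropy $h_\mu(T)$ and a conditional entropy $h_\mu(T|S)$ over $Y$. They are related by the Abramov--Rokhlin formula
\begin{equation} \label{eq: AR}
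  h_\mu(T) = h_{\pi_*\mu}(S) + h_\mu(T|S).
\end{equation}

The dimension theory of self-affine carpets \cite{McMullen, Kenyon--Peres} leads to the sums $a_1h_\mu(T)+a_2h_{\pi_*\mu}(S)$ with $a_1>0$ and $a_2\geq 0$.
Feng--Huang \cite{Feng--Huang} showed that the supremum of such a sum over $\mu$ equals a topological invariant $\h^{(a_1,a_2)}(\pi,T)$, which is constructed in the manner of Hausdorff dimension. We recall it in \S \ref{section: FH}.
Tsukamoto \cite{Tsukamoto} found a second description of this supremum, which uses only covering numbers.

Fix metrics $d$ on $X$ and $d'$ on $Y$. Put $d_N(x,x')=\max_{0\leq n<N}d(T^nx,T^nx')$, and define $d'_N$ in the same way.
For $\Omega\subset X$, let $\#(\Omega,N,\varepsilon)$ be the least number of open sets of $d_N$-diameter less than $\varepsilon$ needed to cover $\Omega$.
For a real number $w$ put
\begin{equation} \label{eq: weighted count}
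  \#^w(\pi,N,\varepsilon) = \inf \sum_{k} \#\left(\pi^{-1}(V_k),N,\varepsilon\right)^w,
\end{equation}
where the infimum runs over the finite covers $\{V_k\}$ of $Y$ by nonempty open sets of $d'_N$-diameter less than $\varepsilon$.
The \textbf{$w$-weighted topological entropy} is
\[ \h^w(\pi,T) = \lim_{\varepsilon\to 0}\ \limsup_{N\to\infty}\frac{\log \#^w(\pi,N,\varepsilon)}{N}. \]
For $w\geq 0$ the outer limit exists by monotonicity. For $w<0$ we will only meet examples where it exists.

\begin{theorem}[Tsukamoto \cite{Tsukamoto}] \label{theorem: Tsukamoto}
If $0\leq w\leq 1$, then
\[ \h^w(\pi,T) = \sup_{\mu\in\M^T(X)}\left\{wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)\right\}. \]
\end{theorem}

This theorem and its pressure version have been extended to towers of factor maps by Alibabaei \cite{Alibabaei}, to amenable groups by Yang--Chen--Yang--Yang \cite{YCYY}, and to a relative setting by Yin \cite{Yin}.
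Yin--Xiao \cite{Yin--Xiao} treated towers and amenable groups together. Their result is restated in \cite[Theorem 2.2]{Wang}.
In all of these works the exponents lie in $[0,1]$.

By (\ref{eq: AR}), the expression in Theorem \ref{theorem: Tsukamoto} is $h_{\pi_*\mu}(S)+wh_\mu(T|S)$.
The restriction $w\leq 1$ therefore says that the fibers may not weigh more than the base.
But (\ref{eq: weighted count}) is a $w$-th moment of the sizes of the fibers, and it makes sense for every $w$.

\begin{question} \label{question: main}
For which real numbers $w$ does every factor map satisfy
\begin{equation} \label{eq: VP for entropy}
  \h^w(\pi,T) = \sup_{\mu\in\M^T(X)}\left\{h_{\pi_*\mu}(S)+wh_\mu(T|S)\right\}\,?
\end{equation}
\end{question}

We use the convention $0\cdot\infty=0$ here and below.

\subsection{The full range of exponents}

The next two theorems answer Question \ref{question: main} completely.

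\begin{theorem}[\textbf{Variational principle for all nonnegative exponents}] \label{theorem: entropy}
The equality (\ref{eq: VP for entropy}) holds for every factor map and every $0\leq w<\infty$.
\end{theorem}

\begin{theorem}[\textbf{No variational principle for negative exponents}] \label{theorem: negative}
There are a factor map $\pi:X\to Y$ between subshifts and a subshift $X_0\subset X$ such that $\pi(X_0)=Y$, every invariant measure on $X$ is carried by $X_0$, and
\[ \h^w(\pi,T)=(1+w)\log 2, \qquad \h^w(\pi|_{X_0},T)=\log 2 \qquad \text{for all } w<0. \]
Hence for each $w<0$ the equality (\ref{eq: VP for entropy}) fails in general, and so does any other formula that depends only on the invariant measures.
\end{theorem}

Theorem \ref{theorem: entropy} is a special case of our main result, Theorem \ref{theorem: main}.
That result concerns a tower $X_1\to\dots\to X_r\to X_{r+1}=\{*\}$ of actions of an amenable group. It identifies the iterated covering pressure with
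\[ \sup_\mu\left\{\sum_{i=1}^r c_i\,h_{\mu_i}(X_i|X_{i+1})+\int f\,d\mu\right\} \]
for \emph{every} $(c_1,\dots,c_r)\in[0,\infty)^r$.
The theorems of \cite{Tsukamoto, Alibabaei, YCYY, Yin--Xiao} correspond to increasing weights $c_1\leq\dots\leq c_r$.

Theorem \ref{theorem: negative} is proved by a direct computation.

\begin{example}[Proof of Theorem \ref{theorem: negative}]
Let $Y\subset\{0,1,2\}^{\Zp}$ consist of the sequences in which the letter $2$ occurs at most once. Put
\[ X=Y\times\{a,b\}^{\Zp}, \qquad X_0=\left(\{0,1\}^{\Zp}\times\{a,b\}^{\Zp}\right)\cup\left(Y\times\{aaa\cdots\}\right), \]
and let $\pi$ be the first projection.
The sets $\{y\in Y\mid y_n=2\}$, $n\geq 0$, are disjoint, so they are null for every invariant measure.
Thus all invariant measures on $X$ are carried by $X_0$.

Let the distance between two sequences be $2^{-p}$, where $p\geq 0$ is the first place at which they differ.
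Suppose $2^{-k}<\varepsilon\leq 2^{-k+1}$ with $k\geq 1$.
A set has $d_N$-diameter less than $\varepsilon$ exactly when it lies in a cylinder of length $L=N+k-1$.
Since $w<0$, enlarging $V_k$ to a cylinder does not increase its term in (\ref{eq: weighted count}).
So the infimum is attained by the partition of $Y$ into cylinders of length $L$.

There are $2^L$ words of length $L$ in $Y$ without the letter $2$, and $L2^{L-1}$ words with it.
In $X$, each of them has $2^L$ preimages.
In $X_0$, the former have $2^L$ preimages and the latter have one. Therefore
\[ \#^w(\pi,N,\varepsilon)=(2^L+L2^{L-1})2^{wL}, \qquad \#^w(\pi|_{X_0},N,\varepsilon)=2^{(1+w)L}+L2^{L-1}. \]
The growth rates are $(1+w)\log 2$ and $\log 2$, as claimed.
\end{example}

We next explain why the range $w>1$ needs a new argument.
The proof of the upper bound in \cite[\S 6]{Tsukamoto} works in zero dimensional systems. It fixes clopen partitions $\A$ of $Y$ and $\B$ of $X$, and bounds the growth rate of the associated sum by
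$wh_\mu(T,\B)+(1-w)h_{\pi_*\mu}(S,\A)$ for some $\mu$.
When $w>1$ the second coefficient is negative, and $h_{\pi_*\mu}(S,\A)$ can no longer be replaced by $h_{\pi_*\mu}(S)$.
The following example shows that this loss really occurs.

\begin{example}[Covers of uniform size give the wrong value] \label{example: uniform}
Let $(\Sigma,\rho)$ be the full shift on two letters with the metric used above.
Let $Y=(\mathbb{N}\times\Sigma\times\Sigma)\cup\{\infty\}$. The map $S$ shifts both sequences and fixes $\infty$.
Define an ultrametric by
\[ d'\left((n,u,v),(n,u',v')\right)=\max\left(4^{-n}\rho(u,u'),\,2^{-n}\rho(v,v')\right), \]
with distance $2^{-n}$ between points on different levels $n<n'\leq\infty$.
Let $X\subset Y\times\Sigma$ consist of the points $((n,u,v),u)$ together with $\{\infty\}\times\Sigma$. Give it the maximum metric, and let $\pi$ be the first projection.

Each finite level of $Y$ has entropy $2\log 2$ and one-point fibers. The fiber over the fixed point $\infty$ has entropy $\log 2$.
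So the right-hand side of (\ref{eq: VP for entropy}) is $\max(2,w)\log 2$ for $w\geq 0$.

Now take $\{V_k\}$ to be the clopen partition of $Y$ into the open $\varepsilon$-balls of $d'_N$.
For small $\varepsilon$ there is an $n$ with $4^{-n}<\varepsilon<2^{-n}$.
Level $n$ contains at least $2^N$ of the balls, and on each of them $u$ is unconstrained. Hence
\[ \sum_k\#\left(\pi^{-1}(V_k),N,\varepsilon\right)^w\geq 2^{(1+w)N}. \]
We have $1+w>\max(2,w)$ precisely when $w>1$.
\end{example}

So for $w>1$ the infimum in (\ref{eq: weighted count}) has to be used in earnest.
We let the size of a covering set depend on the empirical measures of its points, and we choose these sizes level by level along the tower.
This argument makes no use of zero dimensional principal extensions, so it also gives a short proof of the known cases.

Our last result concerns the equality
\begin{equation} \label{eq: two definitions}
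  \h^{(w,1-w)}(\pi,T)=\h^w(\pi,T) \qquad (0<w\leq 1).
\end{equation}
Tsukamoto obtained it by comparing the two variational principles. He asked whether it can be proved without measure theory \cite[Problem 1.5]{Tsukamoto}.
In \S \ref{section: FH} we give such a proof, for towers of any length.
The main point is the inequality $\geq$, for which we know of no earlier direct proof.
The inequality $\leq$ comes from the averaging argument of McMullen \cite{McMullen} and Kenyon--Peres \cite{Kenyon--Peres}.
As reported in \cite[\S 1]{Wang}, Tsukamoto has shown in later work that, for one factor map, $\leq$ holds for arbitrary subsets and can be strict for non-invariant ones.

We close the introduction with some further credits.
Weighted pressure for subshifts goes back to Barral--Feng \cite{Barral--Feng} and Feng \cite{Feng}.
For subshifts, the case $w>1$ is within reach of the relative and sub-additive variational principles \cite{Ledrappier--Walters, CFH}. The difficulty shown in Example \ref{example: uniform} belongs to non-expansive systems.
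Huo--Yuan \cite{Huo--Yuan} proved a weighted variational principle for $\mathbb{Z}^d$-actions.
Sorting orbits by their empirical measures is a classical device \cite{Bowen, Pfister--Sullivan}.
Our counting lemma in \S \ref{section: counting} is a conditional form of it, proved by the method of Misiurewicz \cite{Misiurewicz}.

\section{Weighted topological pressure} \label{section: pressure}

Let $G$ be a countably infinite cancellative monoid with a \textbf{F\o lner sequence} $(F_n)$.
This means that the $F_n\subset G$ are finite, $|F_n|\to\infty$, and $|gF_n\triangle F_n|/|F_n|\to 0$ for each $g\in G$.
The main examples are the countably infinite amenable groups, and $G=\Zp$ with $F_n=\{0,\dots,n-1\}$. The latter describes a single continuous map.
The letters $E$ and $F$ denote nonempty finite subsets of $G$, unless stated otherwise.

A \textbf{$G$-system} is a nonempty compact metrizable space with a left action of $G$ by continuous maps. A factor map is an equivariant continuous surjection.
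We write $\M(X)$ for the space of Borel probability measures on $X$ with the weak$^*$ topology, and $\M^G(X)$ for the invariant ones.
Each space carries a fixed metric, always denoted by $d$. We put
\[ d_F(x,x')=\max_{g\in F}d(gx,gx'), \qquad \mathbb{S}_Ff(x)=\sum_{g\in F}f(gx). \]

Consider a tower of factor maps between $G$-systems
\[ X_1\xrightarrow{\pi_1}X_2\xrightarrow{\pi_2}\cdots\xrightarrow{\pi_{r-1}}X_r\xrightarrow{\pi_r}X_{r+1}=\{*\}, \]
a continuous function $f:X_1\to\mathbb{R}$, and a vector $\bc=(c_1,\dots,c_r)\in[0,\infty)^r$.
Let $\tau_i:X_1\to X_i$ be the composite map, with $\tau_1$ the identity. For $\mu\in\M^G(X_1)$ put $\mu_i=(\tau_i)_*\mu$.

For positive numbers $t_1,\dots,t_n$ we write
\[ [t_1,\dots,t_n]_c=\Big(\sum_{k}t_k^{1/c}\Big)^c\quad(c>0), \qquad [t_1,\dots,t_n]_0=\max_kt_k. \]
Given $F$ and $\varepsilon>0$, we define numbers $Q_i(V)=Q_i(V,F,\varepsilon)$ for nonempty sets $V\subset X_{i+1}$ by induction on $i=0,\dots,r$:
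\begin{equation} \label{eq: Q}
  Q_0(V)=\exp\Big(\sup_V\mathbb{S}_Ff\Big), \qquad Q_i(V)=\inf\,\left[Q_{i-1}(U_1),\dots,Q_{i-1}(U_n)\right]_{c_i}.
\end{equation}
The infimum runs over the finite covers of $\pi_i^{-1}(V)$ by nonempty open sets $U_k\subset X_i$ with $\diam(U_k,d_F)<\varepsilon$.
These numbers are positive and finite, and they do not decrease when $\varepsilon$ decreases.
Put $P^\bc(f,F,\varepsilon)=Q_r(\{*\},F,\varepsilon)$. The \textbf{$\bc$-weighted topological pressure} is
\begin{equation} \label{eq: pressure}
  P^\bc(f)=\lim_{\varepsilon\to 0}\ \limsup_{n\to\infty}\frac{\log P^\bc(f,F_n,\varepsilon)}{|F_n|}.
\end{equation}
Its measure theoretic counterpart is
\[ \Pvar(f)=\sup_{\mu\in\M^G(X_1)}\left\{\sum_{i=1}^rc_i\,h_{\mu_i}(X_i|X_{i+1})+\int_{X_1}f\,d\mu\right\}. \]
The conditional entropies $h_{\mu_i}(X_i|X_{i+1})\in[0,\infty]$ are recalled in \S \ref{section: entropy}.

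\begin{theorem}[\textbf{Variational principle for arbitrary nonnegative weights}] \label{theorem: main}
For every tower, every continuous $f$ and every $\bc\in[0,\infty)^r$,
\[ P^\bc(f)=\Pvar(f). \]
The same holds with $\liminf$ in place of $\limsup$ in (\ref{eq: pressure}).
\end{theorem}

In particular, $P^\bc(f)$ depends neither on the metrics nor on the F\o lner sequence.

Tsukamoto's pressure $P^w(\pi,T,f)$ is defined like $\h^w(\pi,T)$. The only change is that $\#(\Omega,N,\varepsilon)$ is replaced by the infimum of $\sum_k\exp(\sup_{U_k}\mathbb{S}_Nf)$ over the same open covers of $\Omega$, where $\mathbb{S}_Nf=\sum_{n<N}f\circ T^n$.
Comparing with (\ref{eq: Q}), we see that $P^w(\pi,T,f)=P^{(w,1)}(wf)$ for all $w\geq 0$.
This gives the following extension of \cite[Theorem 2.1]{Tsukamoto}. The case $f=0$ is Theorem \ref{theorem: entropy}.

\begin{corollary}
For every factor map $\pi:(X,T)\to(Y,S)$, every continuous $f:X\to\mathbb{R}$ and every $0\leq w<\infty$,
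\[ P^w(\pi,T,f)=\sup_{\mu\in\M^T(X)}\left\{h_{\pi_*\mu}(S)+wh_\mu(T|S)+w\int_Xf\,d\mu\right\}. \]
If $w\leq 1$, or if $(Y,S)$ has finite topological entropy, then the two entropy terms can be written as $wh_\mu(T)+(1-w)h_{\pi_*\mu}(S)$.
\end{corollary}

\begin{remark}
Suppose all $c_i$ are positive and $c_r=1$.
Then $P^\bc(c_1f)$ is the recursively defined pressure of \cite{Alibabaei, Yin--Xiao} with the exponents $c_i/c_{i+1}$.
So Theorem \ref{theorem: main} extends their range of exponents from $(0,1]^{r-1}$ to $(0,\infty)^{r-1}$.

If $c_r=0$, then $P^\bc(f,F,\varepsilon)=\sup_{z\in X_r}Q_{r-1}(\{z\})$. This is because an open cover of a fiber also covers all nearby fibers.
Thus $\bc=(w,1,0)$ gives Yin's formula for the supremum over the fibers \cite{Yin}, now for all $w\geq 0$.
We do not consider the integrated formula that is also proved in \cite{Yin}.
\end{remark}

It is convenient to record all the covers in (\ref{eq: Q}) at once.
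An \textbf{$(F,\varepsilon)$-tree} is a finite rooted tree whose root lies on level $r+1$ and whose leaves lie on level $1$.
Each vertex $v$ on level $i$ is labeled by a nonempty open set $U_v\subset X_i$ with $\diam(U_v,d_F)<\varepsilon$.
If $v$ lies on level $i+1$, then its children lie on level $i$, and their labels are required to cover $\pi_i^{-1}(U_v)$.
We assign values to the vertices by
\begin{equation} \label{eq: values}
  Z(v)=\begin{cases}\exp\left(\sup_{U_v}\mathbb{S}_Ff\right) & \text{if $v$ is a leaf},\\
  \left[Z(v'): v'\text{ is a child of }v\right]_{c_i} & \text{if $v$ lies on level $i+1\geq 2$}.\end{cases}
\end{equation}
The bracket is continuous and nondecreasing in each variable. Hence $P^\bc(f,F,\varepsilon)$ is the infimum of $Z(\mathrm{root})$ over all $(F,\varepsilon)$-trees.

Order the children of each vertex.
Put $v_{r+1}(*)=\mathrm{root}$. For $y\in X_i$, let $v_i(y)$ be the first child of $v_{i+1}(\pi_iy)$ whose label contains $y$.
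This defines Borel maps $v_i$ from $X_i$ to the vertices on level $i$.

We will use one elementary inequality.

\begin{lemma} \label{lemma: Gibbs}
If $(p_k)$ is a probability vector, $t_k>0$ and $c\geq 0$, then
\[ -c\sum_kp_k\log p_k+\sum_kp_k\log t_k\leq\log[t_1,\dots,t_n]_c. \]
\end{lemma}

\begin{proof}
This is clear for $c=0$. For $c>0$ the left-hand side equals $c\sum_{p_k>0}p_k\log(t_k^{1/c}/p_k)$, and we apply Jensen's inequality.
\end{proof}

\section{Conditional Kolmogorov--Sinai entropy} \label{section: entropy}

Let $\pi:X\to Y$ be a factor map between $G$-systems.
All partitions below are finite and Borel. We put $\B^F=\bigvee_{g\in F}g^{-1}\B$.
The conditional Shannon entropy of $\B$ given a partition $\C$ is denoted by $H_\sigma(\B|\C)$. We write $H_\sigma(\B|Y)$ when conditioning on the pull-back of the Borel $\sigma$-algebra of $Y$.

Besides the chain rule, monotonicity and subadditivity, we use the following standard facts. See \cite{Walters, Downarowicz}, and \cite{DFR} for the use of Shearer's inequality in amenable entropy theory.

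\begin{enumerate}
\item[(E1)] The function $\sigma\mapsto H_\sigma(\B|\C)$ is concave.
\item[(E2)] (Shearer's inequality.) If each element of $F$ belongs to at least $k$ of the sets $E_1,\dots,E_m$, then $kH_\sigma(\B^F|\C)\leq\sum_jH_\sigma(\B^{E_j}|\C)$.
\item[(E3)] (Fano's inequality.) Suppose that the atom of $\B$ containing a point can be guessed from its atom of $\C$ with error probability at most $\kappa\leq 1/2$. Then
\[ H_\sigma(\B|\C)\leq-\kappa\log\kappa-(1-\kappa)\log(1-\kappa)+\kappa\log|\B|. \]
\item[(E4)] For each $\nu\in\M(Y)$ there is a refining sequence of partitions $\A_k$ of $Y$ whose atoms have $\nu$-null boundaries and whose meshes tend to $0$. For such a sequence, $H_\sigma(\B|\pi^{-1}\A_k)\to H_\sigma(\B|Y)$.
\end{enumerate}

For $\mu\in\M^G(X)$ we define
\[ h_\mu(\B|Y)=\inf_E\frac{H_\mu(\B^E|Y)}{|E|}, \qquad h_\mu(X|Y)=\sup_\B h_\mu(\B|Y), \]
and $h_\mu(X)=h_\mu(X|\{*\})$. Lemma \ref{lemma: AR} below shows that these are the usual quantities.

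For $\sigma\in\M(X)$ and $x\in X$ put
\[ \sigma_F=\frac{1}{|F|}\sum_{g\in F}g_*\sigma, \qquad \E_F(x)=\frac{1}{|F|}\sum_{g\in F}\delta_{gx}. \]
We call $\E_F(x)$ the \textbf{empirical measure} of $x$. It depends continuously on $x$.

\begin{lemma} \label{lemma: invariance}
If $n_k\to\infty$ and $\sigma^k\in\M(X)$, then every limit point of $(\sigma^k)_{F_{n_k}}$ is invariant.
Every $\nu\in\M^G(Y)$ is the image of some $\mu\in\M^G(X)$.
\end{lemma}

\begin{proof}
The measures $g_*\sigma_F=\sigma_{gF}$ and $\sigma_F$ differ in norm by at most $|gF\triangle F|/|F|$. This gives the first statement.
For the second, take any $\sigma\in\M(X)$ with $\pi_*\sigma=\nu$, and let $\mu$ be a limit point of $\sigma_{F_n}$.
\end{proof}

Put $\partial_EF=\bigcup_{e\in E}(F\setminus eF)$. For fixed $E$ we have $|\partial_EF_n|/|F_n|\to 0$.

\begin{lemma} \label{lemma: blocks}
For any $\sigma\in\M(X)$ and any partitions $\B$ and $\C$ of $X$,
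\[ H_\sigma(\B^F|\C^F)\leq\frac{|F|}{|E|}H_{\sigma_F}(\B^E|\C)+|\partial_EF|\log|\B|. \]
\end{lemma}

\begin{proof}
Let $F^\circ=F\setminus\partial_EF$ and take $g_0\in F^\circ$.
For each $e\in E$ there is a $g\in F$ with $eg=g_0$. By cancellation, different $e$ give different $g$.
So the sets $Eg$, $g\in F$, cover each element of $F^\circ$ at least $|E|$ times.
We have $\B^{Eg}=g^{-1}\B^E$, and $\C^F$ refines $g^{-1}\C$ for $g\in F$. By (E2) and (E1),
\[ |E|\,H_\sigma(\B^{F^\circ}|\C^F)\leq\sum_{g\in F}H_\sigma(g^{-1}\B^E|g^{-1}\C)=\sum_{g\in F}H_{g_*\sigma}(\B^E|\C)\leq|F|\,H_{\sigma_F}(\B^E|\C). \]
Each element of $\partial_EF$ adds at most $\log|\B|$ to the entropy.
\end{proof}

\begin{lemma} \label{lemma: AR}
Let $\mu\in\M^G(X)$ and $\nu=\pi_*\mu$. Then
\[ h_\mu(\B|Y)=\lim_{n\to\infty}\frac{H_\mu(\B^{F_n}|Y)}{|F_n|}, \qquad h_\mu(X)=h_\nu(Y)+h_\mu(X|Y). \]
\end{lemma}

\begin{proof}
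Let $\delta>0$. By (E4) there are $E$ and a partition $\A$ of $Y$ with $H_\mu(\B^E|\pi^{-1}\A)<|E|(h_\mu(\B|Y)+\delta)$.
Lemma \ref{lemma: blocks} gives
\[ H_\mu(\B^{F_n}|Y)\leq H_\mu(\B^{F_n}|\pi^{-1}\A^{F_n})\leq|F_n|\left(h_\mu(\B|Y)+\delta\right)+o(|F_n|). \]
This proves the first formula. Adding $H_\nu(\A^{F_n})$ to the second inequality also gives $h_\mu(X)\leq h_\nu(Y)+h_\mu(X|Y)$.
The reverse inequality holds because
$H_\mu((\B\vee\pi^{-1}\A)^F)\geq H_\nu(\A^F)+H_\mu(\B^F|Y)$ for all $\A$, $\B$ and $F$.
\end{proof}

\section{Proof of $\Pvar(f)\leq P^\bc(f)$} \label{section: lower bound}

We prove this half in a form that is uniform in $F$.

\begin{proposition} \label{prop: lower bound}
Let $\mu\in\M^G(X_1)$ and $\delta>0$, and let $\B_i$ be a partition of $X_i$ for $1\leq i\leq r$.
There is an $\varepsilon>0$ such that for every $F$,
\[ \sum_{i=1}^rc_i\left(h_{\mu_i}(\B_i|X_{i+1})-\delta\right)+\int f\,d\mu\leq\frac{\log P^\bc(f,F,\varepsilon)}{|F|}. \]
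\end{proposition}

\begin{proof}
Take $0<\kappa\leq 1/2$ so small that the bound in (E3) is at most $\delta$ for each $\B_i$.
For each atom $B$ of $\B_i$ choose a compact set $K_B\subset B$, in such a way that $\mu_i(\bigcup_{B\in\B_i}K_B)>1-\kappa$.
Choose $\varepsilon>0$ so that, for each $i$, a subset of $X_i$ of diameter less than $\varepsilon$ meets at most one $K_B$.

Take any $(F,\varepsilon)$-tree, and let $\V_i$ be the partition of $X_i$ into the level sets of $v_i$.

\begin{claim} \label{claim: Fano}
$H_{\mu_i}(\V_i|\pi_i^{-1}\V_{i+1})\geq|F|\left(h_{\mu_i}(\B_i|X_{i+1})-\delta\right)$.
\end{claim}

\begin{proof}
Let $g\in F$ and $D\in\V_i$. The set $gD$ meets at most one $K_B$. If there is such a $B$, we guess that the points of $D$ lie in $g^{-1}B$.
The guess is correct on $g^{-1}(\bigcup_BK_B)$, and this set has measure greater than $1-\kappa$ by invariance.
So $H_{\mu_i}(g^{-1}\B_i|\V_i)\leq\delta$. Summing over $g\in F$ gives $H_{\mu_i}(\B_i^F|\V_i)\leq\delta|F|$. Therefore
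\begin{align*}
 |F|\,h_{\mu_i}(\B_i|X_{i+1})&\leq H_{\mu_i}(\B_i^F|X_{i+1})\leq H_{\mu_i}(\V_i|X_{i+1})+\delta|F|\\
 &\leq H_{\mu_i}(\V_i|\pi_i^{-1}\V_{i+1})+\delta|F|. \qedhere
\end{align*}
\end{proof}

Apply Lemma \ref{lemma: Gibbs} to the conditional distribution of $v_i$ given $v_{i+1}\circ\pi_i$, and then average. By (\ref{eq: values}) we obtain
\[ c_iH_{\mu_i}(\V_i|\pi_i^{-1}\V_{i+1})+\int\log Z(v_i)\,d\mu_i\leq\int\log Z(v_{i+1})\,d\mu_{i+1}. \]
Sum this over $1\leq i\leq r$. Since $\log Z(v_1(x))\geq\mathbb{S}_Ff(x)$, we get
\[ \sum_{i=1}^rc_iH_{\mu_i}(\V_i|\pi_i^{-1}\V_{i+1})+|F|\int f\,d\mu\leq\log Z(\mathrm{root}). \]
Now use Claim \ref{claim: Fano} and take the infimum over all trees.
\end{proof}

\section{Counting orbits near an invariant measure} \label{section: counting}

The next lemma takes the place of zero dimensional extensions.
It bounds a covering number by the conditional entropy of one prescribed measure $\mu$. In exchange, the scale $\eta$ in the base depends on $\mu$.

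\begin{lemma} \label{lemma: counting}
Let $\pi:X\to Y$ be a factor map between $G$-systems, let $\mu\in\M^G(X)$, and let $\rho,\delta>0$.
There are an open neighborhood $O\subset\M(X)$ of $\mu$ and a number $\eta>0$ such that the following holds for all large $n$.
For every $V\subset Y$ with $\diam(V,d_{F_n})<\eta$, the set
\[ K=\left\{x\in\pi^{-1}(V)\mid\E_{F_n}(x)\in O\right\} \]
has a finite cover by at most $\exp\left(|F_n|(h_\mu(X|Y)+\delta)\right)$ open sets of $d_{F_n}$-diameter less than $\rho$.
\end{lemma}

\begin{proof}
Put $h=h_\mu(X|Y)$ and $\nu=\pi_*\mu$. If $h=\infty$, the statement follows from compactness of $X$. So assume $h<\infty$.

Take a partition $\B$ of $X$ with mesh less than $\rho$ and with $\mu$-null boundaries.
By (E4) there are a set $E$ and a partition $\A$ of $Y$ with $\nu$-null boundaries such that the inequality
\begin{equation} \label{eq: O1}
  H_\lambda(\B^E|\pi^{-1}\A)<|E|\left(h+\delta/3\right)
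\end{equation}
holds for $\lambda=\mu$.
Since $\mu$ is invariant, the atoms of $\B^E\vee\pi^{-1}\A$ have $\mu$-null boundaries. So the left-hand side is continuous in $\lambda$ at $\mu$.

Let $\Gamma_\eta$ be the set of points of $Y$ that lie within distance at most $\eta$ of two different atoms of $\A$.
These sets are closed. As $\eta\to 0$ they decrease to a subset of $\bigcup_{A\in\A}\partial A$.
Hence we can choose $\eta>0$ such that
\begin{equation} \label{eq: O2}
  \lambda(\pi^{-1}\Gamma_\eta)\log|\A|<\delta/3
\end{equation}
holds for $\lambda=\mu$. The left-hand side is upper semicontinuous in $\lambda$.
We let $O$ be a \emph{convex} open neighborhood of $\mu$ on which both (\ref{eq: O1}) and (\ref{eq: O2}) hold.

Write $F=F_n$, and let $V$ and $K$ be as in the statement. We may assume $K\neq\emptyset$.
Suppose that $K$ meets exactly $N$ atoms of $\B^F$. Pick one point of $K$ in each of them, and let $\sigma$ be the uniform measure on these points.
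Then $\sigma_F$ is the average of their empirical measures, so $\sigma_F\in O$.

\begin{claim}
$H_\sigma(\pi^{-1}\A^F)\leq|F|\delta/3$.
\end{claim}

\begin{proof}
Let $g\in F$. The measure $g_*\sigma$ is carried by $\pi^{-1}(gV)$, and $gV$ has diameter less than $\eta$.
If $gV$ lies in one atom of $\A$, then $H_{g_*\sigma}(\pi^{-1}\A)=0$. Otherwise $gV\subset\Gamma_\eta$. In both cases
\[ H_{g_*\sigma}(\pi^{-1}\A)\leq g_*\sigma(\pi^{-1}\Gamma_\eta)\log|\A|. \]
Sum over $g\in F$ and apply (\ref{eq: O2}) to $\lambda=\sigma_F$.
\end{proof}

By the claim, Lemma \ref{lemma: blocks} and (\ref{eq: O1}),
\begin{align*}
 \log N=H_\sigma(\B^F)&\leq H_\sigma(\pi^{-1}\A^F)+H_\sigma(\B^F|\pi^{-1}\A^F)\\
 &\leq|F|\left(h+2\delta/3\right)+|\partial_EF|\log|\B|.
\end{align*}
This is at most $|F|(h+\delta)$ once $n$ is large, independently of $V$.
Finally, each atom of $\B^F$ has $d_F$-diameter less than $\rho$, so it lies in an open set with the same property.
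\end{proof}

\section{Completion of the proof of the variational principle} \label{section: completion}

We split the supremum defining $\Pvar(f)$ into $r$ steps.
Put $\Psi_0(\mu)=\int f\,d\mu$ for $\mu\in\M^G(X_1)$. For $1\leq i\leq r$ and $\nu\in\M^G(X_{i+1})$ put
\[ \Psi_i(\nu)=\sup\left\{\Psi_{i-1}(\mu)+c_ih_\mu(X_i|X_{i+1})\ \middle|\ \mu\in\M^G(X_i),\ (\pi_i)_*\mu=\nu\right\}. \]
By Lemma \ref{lemma: invariance}, these functions take values in $(-\infty,\infty]$. We have $\Psi_r(\delta_*)=\Pvar(f)$.

The functions $\Psi_i$ need not be upper semicontinuous. Nevertheless, at each fixed scale $\varepsilon$, the value $\Psi_i(\nu)$ controls $Q_i$ on a whole neighborhood of $\nu$.

\begin{proposition} \label{prop: local bound}
Let $\varepsilon>0$, $0\leq i\leq r$ and $\nu\in\M^G(X_{i+1})$. Let $t$ be a real number with $t>\Psi_i(\nu)$.
There are an open neighborhood $O\subset\M(X_{i+1})$ of $\nu$ and a number $\eta>0$ such that, for all large $n$,
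\[ Q_i(V,F_n,\varepsilon)\leq e^{t|F_n|} \]
for every nonempty $V\subset X_{i+1}$ satisfying
\begin{equation} \label{eq: good V}
  \diam(V,d_{F_n})<\eta \quad\text{and}\quad \E_{F_n}(y)\in O\ \text{ for all }y\in V.
\end{equation}
\end{proposition}

\begin{proof}
We use induction on $i$. For $i=0$, take $O=\{\lambda\mid\int f\,d\lambda<t\}$ and any $\eta$.

Let $i\geq 1$. Choose $\delta>0$ with $\Psi_i(\nu)+(1+c_i)\delta<t$, and consider the compact set
\[ \mathcal{K}=\{\mu\in\M^G(X_i)\mid(\pi_i)_*\mu=\nu\}. \]
Let $\mu\in\mathcal{K}$. Then $\Psi_{i-1}(\mu)$ is finite.
Apply the induction hypothesis to $\mu$ and the number $\Psi_{i-1}(\mu)+\delta$. It gives a neighborhood $O'_\mu$ and a scale $\rho_\mu$, which we may take smaller than $\varepsilon$.
Then apply Lemma \ref{lemma: counting} to $\pi_i$, $\mu$, $\rho_\mu$ and $\delta$. It gives a neighborhood $O''_\mu$ and a scale $\eta_\mu$.
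Put $O_\mu=O'_\mu\cap O''_\mu$.

Choose finitely many measures $\mu^1,\dots,\mu^m\in\mathcal{K}$ such that $W=\bigcup_jO_{\mu^j}$ contains $\mathcal{K}$. Put $\eta=\min_j\eta_{\mu^j}$.

\begin{claim} \label{claim: lifting}
There is an open neighborhood $O$ of $\nu$ such that, for all large $n$ and all $x\in X_i$, the condition $\E_{F_n}(\pi_ix)\in O$ implies $\E_{F_n}(x)\in W$.
\end{claim}

\begin{proof}
Otherwise there are $n_k\to\infty$ and $x_k\in X_i$ with $\E_{F_{n_k}}(\pi_ix_k)\to\nu$ and $\E_{F_{n_k}}(x_k)\notin W$.
A limit point of $\E_{F_{n_k}}(x_k)$ lies outside the open set $W$.
But it is invariant by Lemma \ref{lemma: invariance}, and it projects to $\nu$. So it lies in $\mathcal{K}\subset W$, a contradiction.
\end{proof}

Let $n$ be large, write $F=F_n$, and let $V$ satisfy (\ref{eq: good V}).
By Claim \ref{claim: lifting}, the open sets
\[ \Omega_j=\{x\in X_i\mid\E_F(x)\in O_{\mu^j}\}\qquad(1\leq j\leq m) \]
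cover $\pi_i^{-1}(V)$.
By Lemma \ref{lemma: counting}, we can cover $\pi_i^{-1}(V)\cap\Omega_j$ by a finite number
\[ N_j\leq\exp\left(|F|\left(h_{\mu^j}(X_i|X_{i+1})+\delta\right)\right) \]
of open sets of $d_F$-diameter less than $\rho_{\mu^j}$.
Intersect these sets with $\Omega_j$ and discard the empty ones.
The induction hypothesis applies to each resulting set $U$, and it gives
\[ Q_{i-1}(U)\leq t_j:=\exp\left(|F|\left(\Psi_{i-1}(\mu^j)+\delta\right)\right). \]
Taken together for $j=1,\dots,m$, these sets form a cover that is allowed in (\ref{eq: Q}).

If $c_i>0$, we obtain
\[ Q_i(V)\leq\Big(\sum_{j=1}^mN_jt_j^{1/c_i}\Big)^{c_i}\leq m^{c_i}\max_jN_j^{c_i}t_j\leq m^{c_i}\exp\left(|F|\left(\Psi_i(\nu)+(1+c_i)\delta\right)\right). \]
If $c_i=0$, then $Q_i(V)\leq\max_jt_j$, and the same final bound holds.
Since $m$ does not depend on $n$, this bound is at most $e^{t|F_n|}$ for large $n$.
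\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: main}]
In Proposition \ref{prop: lower bound}, let $\delta\to 0$ and take suprema over the $\B_i$ and over $\mu$. This gives
\[ \Pvar(f)\leq\lim_{\varepsilon\to 0}\ \liminf_{n\to\infty}\frac{\log P^\bc(f,F_n,\varepsilon)}{|F_n|}\leq P^\bc(f). \]
Conversely, suppose that $\Pvar(f)<t<\infty$, and let $\varepsilon>0$.
Apply Proposition \ref{prop: local bound} with $i=r$ and $V=\{*\}$. It gives $P^\bc(f,F_n,\varepsilon)\leq e^{t|F_n|}$ for all large $n$.
Hence $P^\bc(f)\leq t$.
\end{proof}

\section{Comparison with the Feng--Huang entropy without measures} \label{section: FH}

This section is independent of \S\S \ref{section: entropy}--\ref{section: completion}.
We take $G=\Zp$ and $f=0$, and we write $T_i$ for the map on $X_i$. The set $F=\{0,\dots,N-1\}$ is abbreviated to $N$. We assume
\[ 0<c_1\leq c_2\leq\dots\leq c_r=1. \]

The \textbf{weighted Bowen ball} of order $n$ and radius $\varepsilon$ around $x\in X_1$ is
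\[ B_n(x,\varepsilon)=\left\{x'\in X_1\mid d_{\lceil c_in\rceil}(\tau_ix,\tau_ix')<\varepsilon\ \text{ for }1\leq i\leq r\right\}. \]
Let $\hFH(\varepsilon)$ be the infimum of the numbers $s\geq 0$ with the following property.
For every $L$, the space $X_1$ has countable covers by balls $B_{n_j}(x_j,\varepsilon)$ with all $n_j\geq L$ and with $\sum_je^{-sn_j}$ arbitrarily small.
The number $\hFH=\sup_{\varepsilon>0}\hFH(\varepsilon)$ is the weighted entropy of Feng--Huang \cite{Feng--Huang} for the weights $(c_1,c_2-c_1,\dots,c_r-c_{r-1})$.

\begin{theorem} \label{theorem: FH}
$\hFH=P^\bc(0)$.
\end{theorem}

For $\bc=(w,1)$ this is (\ref{eq: two definitions}).
The equality itself is known from the variational principles \cite{Feng--Huang, Tsukamoto, Alibabaei}.
What is new is the proof, which uses only compactness and counting.

\subsection{Proof of $\hFH\leq P^\bc(0)$}

We follow the averaging argument of \cite{McMullen, Kenyon--Peres}.
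Take an $(m,\varepsilon)$-tree and put $z=\log Z(\mathrm{root})\geq 0$. It suffices to show that $\hFH(\varepsilon)\leq z/m$.

For a vertex $v$ on level $i\leq r$ with parent $v'$, put $p(v)=(Z(v)/Z(v'))^{1/c_i}$.
These numbers sum to $1$ over the children of $v'$.
Fix $x\in X_1$, and put
\[ v_{i,t}=v_i(T_i^{tm}\tau_ix), \qquad A_i(k)=-\sum_{0\leq t<k}\log p(v_{i,t}). \]
Each $A_i$ is nondecreasing and grows at most linearly. Since the leaves have value $1$, telescoping gives $\sum_ic_iA_i(k)=kz$.

The function $a_i(\xi)=A_i(\lceil\xi\rceil)/\xi$ is bounded and piecewise continuous on $[c_1,\infty)$. By a change of variables,
\[ \int_1^L\left(a_i(c_i\xi)-a_i(\xi)\right)\frac{d\xi}{\xi} \]
stays bounded as $L\to\infty$.
So for each $\delta>0$ there are arbitrarily large $\xi$ with $\sum_ic_ia_i(c_i\xi)\leq\sum_ic_ia_i(\xi)+\delta$.
Taking $q=\lfloor\xi\rfloor$, we find infinitely many integers $q$ with
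\begin{equation} \label{eq: good q}
  \sum_{i=1}^rA_i(\lceil c_iq\rceil)\leq(q+1)(z+\delta).
\end{equation}

Call the array $(v_{i,t})_{1\leq i\leq r,\ 0\leq t<\lceil c_iq\rceil}$ the \emph{$q$-code} of $x$, and call $\prod p(v_{i,t})$ its weight.
The weights of all $q$-codes sum to at most $1$. To see this, sum first over the entries on level $1$, then over those on level $2$, and so on.
Hence at most $e^{(q+1)(z+\delta)}$ of the $q$-codes satisfy (\ref{eq: good q}).
The points with a given $q$-code lie in one ball of order $mq$ and radius $\varepsilon$.
So for each $q_0$ we obtain a cover of $X_1$ by balls of orders $n_j\geq mq_0$ with
\[ \sum_je^{-sn_j}\leq\sum_{q\geq q_0}e^{(q+1)(z+\delta)-smq}. \]
If $sm>z+\delta$, the right-hand side tends to $0$ as $q_0\to\infty$. Thus $\hFH(\varepsilon)\leq z/m$. \qed

\subsection{A combinatorial proposition}

Let $\Lambda_1,\dots,\Lambda_r$ be finite alphabets.
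For a tuple $u=(u^1,\dots,u^r)$ we write $u^{\geq i}=(u^i,\dots,u^r)$, and $u^{>i}=u^{\geq i+1}$.
A nonempty set $\mathscr{L}\subset\prod_i\Lambda_i^N$ determines a tree. Its vertices on level $i$ are the tails $u^{\geq i}$ of the elements of $\mathscr{L}$, and the parent of $u^{\geq i}$ is $u^{>i}$.
Give the leaves the value $1$, and let $Z(\mathscr{L})$ be the value of the root computed by (\ref{eq: values}). It has two properties.

\begin{enumerate}
\item[(Z1)] If each vertex on level $i+1$ has at most $N_i$ children, then $Z(\mathscr{L})\leq\prod_iN_i^{c_i}$.
\item[(Z2)] $Z(\mathscr{L}\cup\mathscr{L}')\leq Z(\mathscr{L})+Z(\mathscr{L}')$.
\end{enumerate}

The first is immediate. For the second, put $\zeta(v)=Z(v)^{1/c_i}$ on level $i+1$, and $\zeta(v)=0$ for tails that do not occur.
On level $2$, $\zeta$ counts children. On a level $i+1\geq 3$, it is the sum of $\zeta(v')^{c_{i-1}/c_i}$ over the children $v'$.
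Since $c_{i-1}/c_i\leq 1$, induction shows that $\zeta(v)$ is subadditive in $\mathscr{L}$. At the root, $\zeta=Z$.

A \textbf{weighted word} of order $q$ is a tuple $\omega=(\omega^1,\dots,\omega^r)$ with $\omega^i\in\Lambda_i^{q_i}$, where $q_i=\lfloor c_iq\rfloor$.
A tuple of sequences $u$ \emph{begins with} $\omega$ if $u^i$ begins with $\omega^i$ for every $i$.

\begin{proposition} \label{prop: combinatorial}
Let $\Sigma\subset\prod_i\Lambda_i^{\Zp}$ be a nonempty set which the shift maps into itself, and let $\alpha\geq 0$.
Suppose that for every $L$ there is a finite family $\W$ of weighted words of orders at least $L$ such that
\begin{itemize}
\item every $u\in\Sigma$ begins with a word of $\W$, and
\item for each $q$, at most $e^{\alpha q}$ words of $\W$ have order $q$.
\end{itemize}
Let $\Sigma_N\subset\prod_i\Lambda_i^N$ be the set of initial segments of length $N$ of the elements of $\Sigma$. Then
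\[ \limsup_{N\to\infty}\frac{\log Z(\Sigma_N)}{N}\leq\alpha. \]
\end{proposition}

The idea is to divide the cost of each word among the $r$ levels, and then to tile $[0,N)$ separately for each level.
The greedy tiling resembles the one in the Katznelson--Weiss proof of the ergodic theorem \cite{Katznelson--Weiss}.
A pigeonhole argument over many scales makes the $r$ tilings compatible.

\begin{proof}
Fix $0<\delta<1$, and put $R=\lceil 2(\alpha+r)/(\delta c_1)\rceil$.

\medskip
\noindent\textbf{Step 1: dividing the cost of a word.}
Let $\W$ be a family as in the hypothesis with $L\geq R$. Then $q_i\geq c_1q/2\geq 1$ for all its orders $q$.
For $\omega\in\W$ of order $q$, let $n_i(\omega)$ be the number of words of order $q$ in $\W$ that have the tail $\omega^{>i}$.
Thus $1=n_0\leq n_1\leq\dots\leq n_r\leq e^{\alpha q}$.
Let $\beta_i(\omega)$ be the least integer $k\geq 0$ with $n_i(\omega)/n_{i-1}(\omega)\leq e^{k\delta q_i}$.

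By minimality and telescoping, $\sum_i\delta\beta_iq_i\leq(\alpha+r\delta)q$. It follows that $\beta_i\leq R$.
Using $c_iq\leq q_i+1$ and $q\geq R$, we also get
\begin{equation} \label{eq: budget}
  \delta\sum_{i=1}^rc_i\beta_i(\omega)\leq\alpha+2r\delta.
\end{equation}

Fix $q$, $i$ and a tail $\omega^{>i}$. The number $n_i$ is the sum of the numbers $n_{i-1}$ over all possible $\omega^i$.
If $\beta_i\leq k$, then the corresponding summand is at least $n_ie^{-k\delta q_i}$. This proves the following.
\begin{equation} \label{eq: dictionary}
  \parbox{4.4in}{Among the words of $\W$ with given order $q$, given tail $\omega^{>i}$ and $\beta_i\leq k$, the component $\omega^i$ takes at most $e^{k\delta q_i}$ values.}
\end{equation}

\medskip
\noindent\textbf{Step 2: choosing scales.}
Take an integer $K$ such that $\gamma=1/K$ satisfies $\gamma(R+\max_i\log|\Lambda_i|)\leq\delta$. Put $J=(R+1)(K+1)^{r(R+1)}$.
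Take $L_1\geq R$ so large that $\ell=c_1L_1/2$ satisfies
\begin{equation} \label{eq: L1}
  \left(2(R+1)(e\ell)^2/c_1\right)^{1/\ell}\leq e^\delta.
\end{equation}
Choose families $\W_1,\dots,\W_J$ as in the hypothesis, one after another. We arrange that the orders in $\W_j$ lie in an interval $[L_j,L'_j]$, with $L_{j+1}\geq 2L'_j/(\gamma c_1)$.

Let $N\geq L'_J/\gamma$. For each $u\in\Sigma_N$ fix an extension of $u$ in $\Sigma$.
For $0\leq t<N$ and $1\leq j\leq J$, fix a word $\omega_{j,t}\in\W_j$ with which the $t$-th shift of this extension begins. Put
\[ D_j(i,k)=\left|\{0\leq t<N\mid\beta_i(\omega_{j,t})>k\}\right|\qquad(1\leq i\leq r,\ 0\leq k\leq R). \]
Round each $D_j(i,k)/N$ up to a multiple of $\gamma$.
There are at most $(K+1)^{r(R+1)}$ possible rounded arrays. So some indices $j_0>j_1>\dots>j_R$ give the same rounded array $b=(b(i,k))$.
Fix such indices, and call $(j_0,\dots,j_R,b)$ the \emph{type} of $u$. The number of types is bounded independently of $N$.

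Note that $b(i,R)=0$. Put $b_i=\delta\sum_{k<R}b(i,k)$.
Since $\sum_{k<R}D_j(i,k)=\sum_t\beta_i(\omega_{j,t})$, the bound (\ref{eq: budget}) and $\gamma R\leq 1$ give
\begin{equation} \label{eq: type budget}
  \sum_{i=1}^rc_ib_i\leq\alpha+3r\delta.
\end{equation}

\medskip
\noindent\textbf{Step 3: tiling.}

\begin{claim} \label{claim: branching}
Among the elements $u\in\Sigma_N$ with a given type and a given tail $u^{>i}$, the component $u^i$ takes at most $e^{N(b_i+5\delta)}$ values.
\end{claim}

\begin{proof}
For such a $u$ we select disjoint subintervals of $[0,N)$ in stages $k=0,1,\dots,R$.
In stage $k$ we go through $t=0,\dots,N-1$ in increasing order. Let $q$ be the order of $\omega_{j_k,t}$.
We select $I=[t,t+q_i)$ if
\begin{itemize}
\item[(a)] $\beta_i(\omega_{j_k,t})\leq k$,
\item[(b)] $t+q\leq N$, and
\item[(c)] $I$ is disjoint from all intervals selected so far.
\end{itemize}
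Let $Y_k$ be the set of positions still uncovered after stage $k$.

If $t\in Y_k$, then one of the three conditions failed at $t$ in stage $k$.
Condition (a) fails for at most $b(i,k)N$ positions, and (b) fails for at most $L'_{j_k}\leq\gamma N$ positions.
Suppose (c) failed. As $t$ is uncovered, a previously selected interval starts in $(t,t+L'_{j_k})$, and it must come from an earlier stage.
Intervals from earlier stages have length at least $c_1L_{j_k+1}/2\geq L'_{j_k}/\gamma$, so there are at most $\gamma N/L'_{j_k}$ of them.
They account for at most $\gamma N$ positions $t$. Therefore
\[ |Y_k|\leq\left(b(i,k)+2\gamma\right)N. \]
Let $k(I)$ be the stage in which $I$ is selected. The intervals with $k(I)>k$ are disjoint subsets of $Y_k$, so
\[ \delta\sum_Ik(I)|I|\leq\delta\sum_{k<R}|Y_k|\leq N(b_i+2\delta). \]

Call the list of the triples $(t,q,k)$ of the selected intervals the \emph{pattern} of $u$.
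By (b), the pattern and $u^{>i}$ determine the tails $\omega^{>i}_{j_k,t}$ of all the words used.
By (\ref{eq: dictionary}), a given pattern thus allows at most
\[ \exp\Big(\delta\sum_Ik(I)|I|\Big)\cdot|\Lambda_i|^{|Y_R|}\leq e^{N(b_i+4\delta)} \]
values of $u^i$.

It remains to count patterns. There are at most $N/\ell$ intervals.
So their set of left endpoints, and likewise their set of right endpoints, can be chosen in at most $\sum_{a\leq N/\ell}\binom{N}{a}\leq(e\ell)^{N/\ell}$ ways.
For each interval there are $R+1$ choices of $k$, and at most $2/c_1$ choices of $q$ with $q_i=|I|$.
By (\ref{eq: L1}) there are at most $e^{\delta N}$ patterns.
\end{proof}

By Claim \ref{claim: branching}, (Z1) and (\ref{eq: type budget}), the set $\mathscr{L}$ of all elements of one type satisfies $Z(\mathscr{L})\leq e^{N(\alpha+8r\delta)}$.
By (Z2), $Z(\Sigma_N)$ is at most a constant multiple of this bound. Since $\delta$ is arbitrary, the proposition follows.
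\end{proof}

\subsection{Proof of $P^\bc(0)\leq\hFH$}

To pass to symbols we need open covers with little overlap.
The next lemma is a form of the subadditivity on which mean dimension is based \cite{Lindenstrauss--Weiss}.

\begin{lemma} \label{lemma: multiplicity}
Let $(X,T)$ be a dynamical system and $\varepsilon>0$. There is a constant $D$ with the following property.
For every $m\geq 1$ there are a number $\lambda>0$ and a finite open cover of $X$ by sets of $d_m$-diameter less than $\varepsilon$, such that every set of $d_m$-diameter at most $\lambda$ meets at most $Dm+1$ members of the cover.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_D$ be an $\varepsilon/8$-dense subset of $X$. Define $\varphi:X\to\mathbb{R}^{Dm}$ by $\varphi(x)=(d(T^jx,p_k))_{0\leq j<m,\,1\leq k\leq D}$.
If $\|\varphi(x)-\varphi(x')\|_\infty\leq\varepsilon/8$, then $d_m(x,x')\leq 3\varepsilon/8$.
A cube in $\mathbb{R}^{Dm}$ has arbitrarily fine finite closed covers of multiplicity at most $Dm+1$.
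Pulling one back, we get a finite closed cover of $X$ with multiplicity at most $Dm+1$ and with $d_m$-diameters at most $3\varepsilon/8$.

Every point has a neighborhood that meets only the members containing that point.
By the Lebesgue number lemma, there is $0<\lambda<\varepsilon/4$ such that every set of $d_m$-diameter at most $3\lambda$ meets at most $Dm+1$ members.
Replace each member by its open $\lambda$-neighborhood in $d_m$.
\end{proof}

We may assume $\hFH<\infty$. Fix $s>\hFH$ and $\varepsilon>0$. Let $D$ be a constant as in Lemma \ref{lemma: multiplicity} that works for all of $X_1,\dots,X_r$.
Fix $m$ and put $M=Dm+1$. Let $\Lambda_i$ be the resulting cover of $X_i$, and take a common $\lambda$.
We regard the $\Lambda_i$ as alphabets.
Call $u\in\prod_i\Lambda_i^{\Zp}$ a \emph{name} of $x\in X_1$ if $T_i^{tm}\tau_ix\in u^i_t$ for all $i$ and $t$.
Let $\Sigma$ be the set of \emph{all} names of all points. The shift maps $\Sigma$ into itself.

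We check the hypothesis of Proposition \ref{prop: combinatorial} with $\alpha=sm+r\log M+1$. We may assume that $L$ is an integer with $L\geq sm$.
Weighted Bowen balls are open, and $s>\hFH(\lambda/2)$. So $X_1$ has a finite cover by balls $B_{n_j}(x_j,\lambda/2)$ with $n_j\geq mL$ and $\sum_je^{-sn_j}<1$.
For each $q$, at most $e^{sm(q+1)}$ of these balls have $\lfloor n_j/m\rfloor=q$.

Let $B$ be one of them. For $t<q_i$ we have $(t+1)m\leq c_in_j$, so the set $T_i^{tm}\tau_i(B)$ has $d_m$-diameter at most $\lambda$.
Hence the names of the points of $B$ begin with at most $M^{rq}$ different weighted words of order $q$.
Let $\W$ consist of all the words obtained in this way.
It contains at most $e^{sm(q+1)}M^{rq}\leq e^{\alpha q}$ words of order $q$, as required.

Next we turn the tree of $\Sigma_N$ into an $(mN,\varepsilon)$-tree.
Label the vertex $u^{\geq i}$ by the set of $y\in X_i$ such that, for all $i\leq l\leq r$ and $0\leq t<N$, the image of $T_i^{tm}y$ in $X_l$ lies in $u^l_t$.
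This is a nonempty open set of $d_{mN}$-diameter less than $\varepsilon$.
Suppose that $y\in X_i$ projects into the label of $u^{>i}$. Lift $y$ to $X_1$, and choose a name of the lift whose initial segment has the tail $u^{>i}$.
This shows that $y$ lies in the label of a child of $u^{>i}$.
So the covering condition holds, and $P^\bc(0,mN,\varepsilon)\leq Z(\Sigma_N)$.

The quantity $P^\bc(0,n,\varepsilon)$ is nondecreasing in $n$. Proposition \ref{prop: combinatorial} therefore gives
\[ \limsup_{n\to\infty}\frac{\log P^\bc(0,n,\varepsilon)}{n}\leq\frac{\alpha}{m}=s+\frac{r\log(Dm+1)+1}{m}. \]
Let $m\to\infty$, then $\varepsilon\to 0$, and finally $s\to\hFH$. We get $P^\bc(0)\leq\hFH$, which completes the proof of Theorem \ref{theorem: FH}. \qed

\end{document}
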